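# Reachable nilpotent elements: positivity and generation in all representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nilpotent element $e$ of a complex simple Lie algebra $\mathfrak g$ is *reachable* if $e\in[\mathfrak g^e,\mathfrak g^e]$. We prove, without classification, that $e$ is reachable if and only if in every finite-dimensional $\mathfrak g$-module the kernel of $e$ is generated from the $\mathfrak{sl}_2$-invariants by $\mathfrak g^e(1)$. We also show that $\mathfrak g^e$ is then generated by $\mathfrak g^e(0)$ and a single element. For arbitrary nilpotent $e$, we give a formula for the number of codimension-two orbits in the affinisation of any equivariant cover of $G\cdot e$.

## 1. Introduction

Let $G$ be a connected simple complex algebraic group with Lie algebra $\mathfrak g$. Let $\{e,h,f\}\subset\mathfrak g$ be an $\mathfrak{sl}_2$-triple with $e\ne0$, and put $\mathbb O=G\cdot e$. All $\mathfrak g$-modules $V$ are finite-dimensional. Set
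$$V^e(i)=\{v\in V: ev=0,\ hv=iv\},$$
so that $V^e(0)$ is the space of $\mathfrak{sl}_2$-invariants. For the adjoint module we write
$$\mathfrak k=\mathfrak g^e(0),\qquad M=\mathfrak g^e(1),\qquad \mathfrak n=\bigoplus_{i\ge1}\mathfrak g^e(i).$$

### Known results

Panyushev [P3, Theorem 4.4] proved the following. If $e$ is a minimal nilpotent element of a subalgebra $\mathfrak{sl}_3\subset\mathfrak g$, then there are $e_1,e_2\in M$ with
$$\mathfrak g^e(i)=[e_1,\mathfrak g^e(i-1)]+[e_2,\mathfrak g^e(i-1)]\qquad(i\ge1).\tag{$\spadesuit$}$$
In particular, $\mathfrak g^e$ is generated by $\mathfrak k$ and two elements. His argument applies to any module, and he announced an analogue for $\mathfrak{sp}_4$.

He conjectured that, for every reachable $e$, the algebra $\mathfrak n$ is generated by $M$ and lies in $[\mathfrak g^e,\mathfrak g^e]$. This is known case by case. It was proved for $\mathfrak{sl}_n$ by Panyushev [P2] and for $\mathfrak{so}_n$ and $\mathfrak{sp}_{2n}$ by Yakimova [Y]. De Graaf [dG] verified the exceptional types by computer, and Premet and Stewart [PS] extended these computations to positive characteristic. The quotients $\mathfrak g^e/[\mathfrak g^e,\mathfrak g^e]$ were computed type by type in [dG, PT].

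The classification of reachable elements [EG] also shows that $e$ is reachable exactly when $\overline{\mathbb O}\setminus\mathbb O$ has codimension at least $4$ in $\overline{\mathbb O}$. Panyushev [P3, §4] asked for conceptual proofs of this equivalence and of his conjecture. I know of no earlier such proofs.

### New results

In §2 we define an antilinear map $J$ on $M$ with $J^2=-1$.

**Theorem A.** *The following are equivalent.*

1. *$e$ is reachable.*
2. *$M$ has a basis $x_1,Jx_1,\dots,x_r,Jx_r$ such that $e=\sum_a[x_a,Jx_a]$.*
3. *For every $\mathfrak g$-module $V$ and every $i\ge1$, we have $V^e(i)=M\cdot V^e(i-1)$.*
4. *The Lie algebra $\mathfrak g^e$ is generated by $\mathfrak k$ and one element of $M$.*

The results of [P2, Y, dG] amount to the case $V=\mathfrak g$ of (3). Statement (4) reduces Panyushev's two generators to one, under a hypothesis that is also necessary. The formula $(\spadesuit)$ itself does not extend to all reachable elements, even with any fixed number of elements in place of two (Example 3.4).

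The next two theorems hold for every nonzero nilpotent $e$. We call a simple module *symplectic* if it has a nonzero invariant alternating form.

**Theorem B.**

(a) *The bracket $\Lambda^2M\to\mathfrak g^e(2)$ is injective on $(\Lambda^2M)^{\mathfrak k}$.*

(b) *A simple $\mathfrak k$-module occurs in $M$ at most three times, and at most once if it is not symplectic.*

**Theorem C.** *Let $H\subset G^e$ be a closed subgroup of finite index, $K=H\cap G^h$, and $X=\operatorname{Spec}\mathbb C[G/H]$. Let $m$ be the codimension of $\overline{\mathbb O}\setminus\mathbb O$ in $\overline{\mathbb O}$.*

(a) *The invariant Lie algebra homology $H_i(\mathfrak n)^K$ vanishes for $0<i<m-1$. The smallest $h$-weight of $H_{m-1}(\mathfrak n)^K$ is $m$, and its multiplicity is the number of $G$-orbits of codimension $m$ in $X$.*

(b) *The number of $G$-orbits of codimension $2$ in $X$ equals*
$$\dim\mathfrak g^e(2)^K-\dim(\Lambda^2M)^K .$$

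**Corollary D.** *$e$ is reachable $\iff\dim\mathfrak g^e(2)^{\mathfrak k}=\dim(\Lambda^2M)^{\mathfrak k}\iff m\ge4$.*

Classification is used only once, at the end of §4, to pass from two generators to one in Theorem A(4). In particular, we obtain both of the conceptual proofs requested by Panyushev.

Two familiar ideas enter the argument. One is the proof that a dominant weight is a nonnegative combination of simple roots. The other, known from quiver varieties [N], is that a real moment map equation with positive parameter forces a generation property. The vanishing in Theorem C(a) is a standard consequence of the Cohen–Macaulay property (compare [MB]); the new part is the statement about $H_{m-1}$. For general facts on nilpotent orbits see [CM].

## 2. A Hermitian identity

Choose a compact real form of $\mathfrak g$ containing the standard $\mathfrak{su}_2\subset\operatorname{span}(e,h,f)$. Let $\sigma$ be its conjugation and put $x^*=-\sigma(x)$. Then
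$$e^*=f,\qquad h^*=h,\qquad [x,y]^*=[y^*,x^*].$$
Every module $V$ has a positive definite Hermitian form, linear in the first variable, with $\langle xv,v'\rangle=\langle v,x^*v'\rangle$. On $\mathfrak g$ we take $\langle x,y\rangle=\kappa(x,y^*)$, where $\kappa$ is the Killing form. Since $\mathfrak k^*=\mathfrak k$, the algebra $\mathfrak k$ acts semisimply on every $\mathfrak g$-module.

Let $\nu\in\operatorname{Aut}\mathfrak g$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SU_2$, and put $J=\nu\sigma$. This is an antilinear Lie algebra automorphism fixing $e$, $h$ and $f$. It satisfies $\langle Jx,Jy\rangle=\langle y,x\rangle$, and $J^2=(-1)^i$ on $\mathfrak g^e(i)$. For $k\in\mathfrak k$ we have $Jk=-k^*$.

If $x\in M$, then $x^*$ is a lowest weight vector of weight $-1$, so $\nu x^*=[e,x^*]$. Hence
$$Jx=[x^*,e],\qquad [Jx,f]=x^*,\qquad (Jx)^*=[f,x].\tag{2.1}$$
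It follows that
$$\omega(x,z):=\kappa(f,[x,z])=\langle z,Jx\rangle$$
is a $\mathfrak k$-invariant symplectic form on $M$. In particular $x\perp Jx$.

For $x\in M$ put
$$\mu(x)=[x,Jx]\in\mathfrak g^e(2).$$
By (2.1),
$$\langle\mu(x),e\rangle=\kappa(x,[Jx,f])=\|x\|^2.\tag{2.2}$$
Finally, let $x^\dagger:V^e(i)\to V^e(i-1)$ denote the adjoint of $x:V^e(i-1)\to V^e(i)$.

**Lemma 2.1.** *Let $x\in M$, $y=Jx$, and $v\in V^e(i)$ with $i\ge1$. Then*
$$\langle[\mu(x),f]v,v\rangle=\|x^\dagger v\|^2+\|y^\dagger v\|^2-\frac{i}{i+1}\bigl(\|xv\|^2+\|yv\|^2\bigr).\tag{2.3}$$

*Proof.* By (2.1) and the Jacobi identity, $[\mu(x),f]=[x,x^*]+[y,y^*]$. So the left side equals
$$\|x^*v\|^2+\|y^*v\|^2-\|xv\|^2-\|yv\|^2.$$
We have $ex^*v=-yv$ and $yv\in V^e(i+1)$. Therefore
$$p=x^*v+\tfrac1{i+1}fyv$$
lies in $V^e(i-1)$. Since $fV\perp\ker e$, we get $\langle p,u\rangle=\langle v,xu\rangle$ for all $u\in V^e(i-1)$. Thus $p=x^\dagger v$. Also $\|fyv\|^2=(i+1)\|yv\|^2$, so
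$$\|x^*v\|^2=\|x^\dagger v\|^2+\tfrac1{i+1}\|yv\|^2.$$
As $Jy=-x$, the same holds with $x$ and $y$ interchanged. Substitution gives (2.3). ∎

**Proposition 2.2.** *Suppose $e=\sum_{a=1}^r\mu(x_a)$ with $x_a\in M$. Then for every $V$ and every $i\ge1$,*
$$V^e(i)=\sum_{a=1}^r\bigl(x_aV^e(i-1)+(Jx_a)V^e(i-1)\bigr).$$

*Proof.* Let $v\in V^e(i)$ be orthogonal to the right side. Then $x_a^\dagger v=(Jx_a)^\dagger v=0$ for all $a$. Sum (2.3) over $a$. The left sides add up to $\langle hv,v\rangle=i\|v\|^2$, and each right side is at most $0$. Hence $v=0$. ∎

**Lemma 2.3.** *For $x,z\in M$,*
$$\langle\mu(x),\mu(z)\rangle=\|x^\dagger z\|^2+\|(Jx)^\dagger z\|^2-\tfrac12\bigl(\|[x,z]\|^2+\|[Jx,z]\|^2\bigr).\tag{2.4}$$
*In particular, if $x$ and $z$ lie in mutually orthogonal $J$-stable $\mathfrak k$-submodules of $M$, then*
$$\langle\mu(x),\mu(z)\rangle\le0.$$

*Proof.* Apply (2.3) with $V=\mathfrak g$, $i=1$ and $v=z$. Since $z\perp[f,\mathfrak g]$, its left side is
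$$\kappa\bigl([\mu(x),[f,z]],z^*\bigr)=\kappa\bigl(\mu(x),[(Jz)^*,z^*]\bigr)=\langle\mu(x),\mu(z)\rangle .$$
This proves (2.4).

The element $x^\dagger z\in\mathfrak k$ is determined by $\langle x^\dagger z,k\rangle=\langle z,[x,k]\rangle$ for $k\in\mathfrak k$. Under the orthogonality hypothesis it vanishes, and so does $(Jx)^\dagger z$. ∎

## 3. Positivity

The rule $J(x\wedge y)=Jx\wedge Jy$ defines an antilinear involution of $\Lambda^2M$ preserving $(\Lambda^2M)^{\mathfrak k}$. The bracket $B:\Lambda^2M\to\mathfrak g^e(2)$ commutes with $J$ and with $\mathfrak k$.

**Lemma 3.1.** *Let $\beta\in(\Lambda^2M)^{\mathfrak k}$ satisfy $J\beta=\beta$. There is an orthogonal decomposition $M=M_+\oplus M_0\oplus M_-$ into $J$-stable $\mathfrak k$-submodules, with bases $\{x_a,Jx_a\}$ of $M_+$ and $\{z_b,Jz_b\}$ of $M_-$, such that*
$$\beta=\sum_a x_a\wedge Jx_a-\sum_b z_b\wedge Jz_b.$$

*Proof.* Embed $\Lambda^2M$ in $\operatorname{End}M$, equivariantly for $\mathfrak k$, by
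$$P_{x\wedge y}(u)=\omega(u,y)x-\omega(u,x)y.$$
Then
$$P_{x\wedge Jy}(u)=\langle u,y\rangle x+\langle u,Jx\rangle Jy.$$
Since $J(x\wedge Jy)=y\wedge Jx$, this formula shows that $P_{J\gamma}=P_\gamma^*=JP_\gamma J^{-1}$ for all $\gamma\in\Lambda^2M$. Hence $P_\beta$ is Hermitian and commutes with $J$ and $\mathfrak k$.

Let $M_+$, $M_0$ and $M_-$ be the sums of its eigenspaces with positive, zero and negative eigenvalues. Each eigenspace is $J$-stable, so it has an orthonormal basis consisting of pairs $u,Ju$. For such a pair, $P_{u\wedge Ju}$ is the orthogonal projection onto $\operatorname{span}(u,Ju)$. For each nonzero eigenvalue $c$, multiply the corresponding basis vectors by $\sqrt{|c|}$. This gives the required bases. ∎

**Proposition 3.2.** *In Lemma 3.1, suppose $B(\beta)=\varepsilon e$ with $\varepsilon\in\{0,1\}$. If $\varepsilon=0$, then $\beta=0$. If $\varepsilon=1$, then $M=M_+$.*

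*Proof.* Put $b_+=\sum_a\mu(x_a)$ and $b_-=\sum_b\mu(z_b)$, so that $\varepsilon e=b_+-b_-$. By (2.2) and Lemma 2.3,
$$0\le\varepsilon\sum_b\|z_b\|^2=\langle b_+-b_-,b_-\rangle\le-\|b_-\|^2.$$
Thus $b_-=0$. Then $\sum_b\|z_b\|^2=\langle b_-,e\rangle=0$, so $M_-=0$.

If $\varepsilon=0$, then also $b_+=0$, and $M_+=0$ in the same way. If $\varepsilon=1$ and $z\in M_0$, then
$$\|z\|^2=\langle e,\mu(z)\rangle=\langle b_+,\mu(z)\rangle\le0,$$
so $M_0=0$. ∎

**Proof of Theorem B(a).** The kernel of $B$ on $(\Lambda^2M)^{\mathfrak k}$ is stable under the antilinear involution $J$, so it is spanned by $J$-fixed vectors. These vanish by Proposition 3.2. ∎

**Proof of (1)⇔(2)⇔(3) in Theorem A.** Let $e$ be reachable. Taking components of degree $2$ gives
$$e\in[\mathfrak k,\mathfrak g^e(2)]+B(\Lambda^2M).$$
The projection onto $\mathfrak k$-invariants fixes $e$, kills the first summand, and commutes with $B$. Hence $e=B(\beta)$ for some $\beta\in(\Lambda^2M)^{\mathfrak k}$. Since $Je=e$, we may replace $\beta$ by $\frac12(\beta+J\beta)$. Now Proposition 3.2 gives (2).

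Proposition 2.2 shows that (2) implies (3). Finally, (3) with $V=\mathfrak g$ and $i=2$ gives $e\in[M,M]$. ∎

**Remark 3.3.** Suppose $e$ is a long root vector of a simple subalgebra $\mathfrak s\subset\mathfrak g$ of rank at least $2$, and choose the triple in $\mathfrak s$. Then $\mathfrak s^e(2)=\mathbb Ce$ and $\mathfrak s^e(1)\ne0$. By (2.2), applied in $\mathfrak s$, we have $e=\mu(x)$ for a single $x\in\mathfrak s^e(1)$. Proposition 2.2 for $\mathfrak s$ then gives $(\spadesuit)$. This recovers Panyushev's theorem and covers $\mathfrak s=\mathfrak{sp}_4$ as well.

**Example 3.4.** Let $e\in\mathfrak{sl}_{2N+1}$ have Jordan type $(2^N,1)$. Let $A,C,A'$ be the $h$-eigenspaces of weights $1,0,-1$ in $\mathbb C^{2N+1}$. Then
$$M=\operatorname{Hom}(A',C)\oplus\operatorname{Hom}(C,A),\qquad \mathfrak g^e(2)=\operatorname{Hom}(A',A)=[M,M],$$
so $e$ is reachable. If $\mathfrak g^e(2)=\sum_{j=1}^s[e_j,M]$ with $e_j\in M$, then $N^2\le s(2N-1)$, whence $s>N/2$. In particular $(\spadesuit)$ fails for $N\ge4$.

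## 4. One generator

**Lemma 4.1.** *Let $F\subset M$ be a subspace and $t\in\mathfrak k$. Suppose that $x^\dagger z=\langle z,x\rangle t$ and $(Jx)^\dagger z=0$ for all $x,z\in F$. Then $\dim F\le1$.*

*Proof.* Taking $x=z=u$ in (2.4) gives $\|\mu(u)\|^2=c\|u\|^4$ for $u\in F$, where $c=\frac23\|t\|^2$.

Suppose $x,z\in F$ are orthonormal. Put $p=\langle\mu(x),\mu(z)\rangle$ and $s=\|[z,Jx]\|^2$. Since $J[x,Jz]=[z,Jx]$, we also have $s=\|[x,Jz]\|^2$. By (2.4),
$$2p=-s-\|[x,z]\|^2.$$
For $|\zeta|=1$,
$$\mu(x+\zeta z)=\mu(x)+\mu(z)+\bar\zeta[x,Jz]+\zeta[z,Jx].$$
Averaging the squared norm over $\zeta$ gives $4c=2c+2p+2s$, that is, $c=p+s$. Therefore
$$\|\mu(x)+\mu(z)\|^2=2c+2p=4p+2s=-2\|[x,z]\|^2\le0.$$
But $\langle\mu(x)+\mu(z),e\rangle=2$ by (2.2), a contradiction. ∎

**Proof of Theorem B(b).** Let $W\subset M$ be a simple $\mathfrak k$-submodule and $E=\operatorname{Hom}_{\mathfrak k}(W,M)$. Fix a unit vector $w\in W$. The map $E\to M$, $\varphi\mapsto\varphi w$, is injective.

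Let $x=\varphi w$ and $z=\psi w$ with $\varphi,\psi\in E$. By Schur's lemma, $\langle\psi u,\varphi v\rangle=\langle z,x\rangle\langle u,v\rangle$ for $u,v\in W$. Hence, for $k\in\mathfrak k$,
$$\langle x^\dagger z,k\rangle=\langle\psi w,\varphi[w,k]\rangle=\langle z,x\rangle\langle w^\dagger w,k\rangle.$$
So the first condition of Lemma 4.1 holds with $t=w^\dagger w$. For the second condition, note that
$$\langle(Jx)^\dagger z,k\rangle=\langle z,J[k^*,x]\rangle=\omega(\varphi[k^*,w],\psi w).\tag{4.1}$$

The bilinear form $(u,v)\mapsto\omega(\varphi u,\psi v)$ on $W$ is $\mathfrak k$-invariant. If $W$ is not symplectic, this form is symmetric, possibly zero. Then (4.1) vanishes by invariance, and Lemma 4.1 gives $\dim E\le1$.

If $W$ has an invariant symplectic form $\omega_W$, the form above equals $q(\varphi,\psi)\,\omega_W$ for a symmetric bilinear form $q$ on $E$. By (4.1) and Lemma 4.1, $q$ has no totally isotropic plane. Hence $\dim E\le3$. ∎

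**Proof of (1)⇔(4) in Theorem A.** Since $e$ has degree $2$, (4) implies (1). Conversely, let $e$ be reachable. By (3), $M$ generates $\mathfrak n$, so it suffices to show that $M$ is a cyclic $\mathfrak k$-module.

By the density theorem, a semisimple module $\bigoplus_W W^{\oplus m_W}$ is generated by $d$ elements if $m_W\le d\dim W$ for all $W$. Symplectic modules have even dimension. Theorem B(b) therefore shows that $M$ is always generated by two elements. It is cyclic unless some two-dimensional symplectic simple module $W$ occurs three times. We exclude this possibility.

*Classical types.* Write the defining module as $\bigoplus_jU_j\otimes\mathbb C^j$, where $\mathbb C^j$ is the simple $\mathfrak{sl}_2$-module of dimension $j$.

For $\mathfrak{sl}_n$, the module $M$ is the sum of the spaces $\operatorname{Hom}(U_j,U_{j\pm1})$. The centre of $\mathfrak k$ acts on each nonzero summand by a nonzero character, so no constituent is symplectic.

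For $\mathfrak{so}_n$ and $\mathfrak{sp}_{2n}$, the algebra $\mathfrak k$ is a sum of factors $\mathfrak{so}(U_j)$ and $\mathfrak{sp}(U_j)$, alternating with the parity of $j$, and $M=\bigoplus_jU_j\otimes U_{j+1}$. A two-dimensional symplectic constituent must be the standard module $U_j$ of a factor $\mathfrak{sp}_2$. It can arise only as $U_j\otimes U_{j\pm1}$ with $\dim U_{j\pm1}=1$, so it occurs at most twice.

*Exceptional types.* If $W$ occurred three times, $(\Lambda^2M)^{\mathfrak k}$ would contain $\Lambda^2W\otimes S^2\mathbb C^3$. Theorem B(a) would then give $\dim\mathfrak g^e(2)^{\mathfrak k}\ge6$.

Let $\mathfrak l$ be the centraliser in $\mathfrak g$ of a Cartan subalgebra of $\mathfrak k$. It is a minimal Levi subalgebra containing $e$, and $\mathfrak g^e(2)^{\mathfrak k}\subset\mathfrak l^e(2)$. By the list of reachable orbits ([EG]; [dG, Tables 1–5]), the Bala–Carter label of $e$ is either a sum of at most four components of type $A$, or $D_4(a_1)+A_1$. Each component of type $A$ contributes $1$ to $\dim\mathfrak l^e(2)$. The component $D_4(a_1)$, which has Jordan type $(5,3)$ in $\mathfrak{so}_8$, contributes $3$. Thus $\dim\mathfrak l^e(2)\le4$, a contradiction. ∎

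## 5. The boundary of the orbit

We keep the notation of Theorem C and put $Y=G/H$. The variety $X$ is the normalisation of $\overline{\mathbb O}$ in $\mathbb C(Y)$. The map $\pi:X\to\overline{\mathbb O}$ is finite and $\pi^{-1}(\mathbb O)=Y$. Hence $X$ has finitely many $G$-orbits, each a finite cover of a nilpotent orbit, and $X\setminus Y$ has even codimension $m$.

We use the theorem that **$X$ is Gorenstein**, and in particular Cohen–Macaulay. It is due to Hinich [Hi] and Panyushev [P1] for $H=G^e$, and to Broer [B] in general.

Let $\lambda:\mathbb C^\times\to G$ be the cocharacter with derivative $h$. The action $t\cdot gH=g\lambda(t)H$ extends to $X$, commutes with $G$, and satisfies $\pi(t\cdot x)=t^2\pi(x)$. A function, section or cohomology class has *degree $d$* if pullback by $t$ multiplies it by $t^d$. The Kirillov–Kostant form has degree $2$. Its top power gives each orbit $L\subset X$ a $G$-invariant volume form of degree $\dim L$.

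Since $H=K\ltimes\exp\mathfrak n$ and $G$, $K$ are reductive, there are standard isomorphisms
$$H^i(Y,\mathcal O_Y)^G\cong H^i(H,\mathbb C[G])^G\cong H^i(H,\mathbb C)\cong H^i(\mathfrak n)^K.\tag{5.1}$$
The two middle terms are rational group cohomology. As $t$ acts on $\mathbb C[G]$ by right translation by $\lambda(t)$, degree corresponds to $h$-weight. So the part of degree $-d$ in (5.1) is dual to the weight-$d$ part of $H_i(\mathfrak n)^K$.

Let $L_1,\dots,L_s$ be the orbits of codimension $m$, and put $U=Y\cup L_1\cup\dots\cup L_s$. Then $U$ is open in $X$, each $L_j$ is closed in $U$, and $X\setminus U$ is empty or has codimension at least $m+2$.

**Lemma 5.1.** *Let $L$ be one of the $L_j$, with ideal sheaf $I\subset\mathcal O_U$. For $k\ge1$, every nonzero homogeneous $G$-invariant section of the dual bundle $(I^k/I^{k+1})^\vee$ on $L$ has negative degree.*

*Proof.* The sheaves $I^k/I^{k+1}$ are equivariant coherent sheaves on a homogeneous space, hence locally free.

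Fix $x\in L$ and put $e'=\pi(x)$. Choose a triple $\{e',h',f'\}$ with cocharacter $\lambda'$; if $e'=0$, take the zero triple. Let $S=e'+\mathfrak g^{f'}$ be the Slodowy slice. Recall that $G\times S\to\mathfrak g$ is smooth and $S\cap G\cdot e'=\{e'\}$. The one-parameter group
$$\rho(t)=(\lambda'(t)^{-1},t)\in G\times\mathbb C^\times$$
fixes $e'$ and gives the linear coordinates on $S$ positive degrees. It fixes $x$, since $\pi^{-1}(e')$ is finite.

Put $\Sigma=X\times_{\mathfrak g}S$. By base change, $G\times\Sigma\to X$ is smooth. Hence $\Sigma$ and the finite scheme $\Sigma\cap L$ are reduced. By flatness, the fibre of $I^k/I^{k+1}$ at $x$ is $\mathfrak m^k/\mathfrak m^{k+1}$, where $\mathfrak m\subset\mathbb C[\Sigma]$ is the ideal of $x$.

The $\rho$-graded algebra $\mathbb C[\Sigma]$ is reduced and finite over $\mathbb C[S]$. Its homogeneous elements of negative degree are nilpotent, hence zero. Its degree-zero part is finite-dimensional and reduced, so it consists of locally constant functions. Therefore $\mathfrak m^k/\mathfrak m^{k+1}$ has only positive $\rho$-degrees.

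A nonzero $G$-invariant section of degree $d$ has a nonzero value at $x$. This value has $\rho$-degree $d$ in $(\mathfrak m^k/\mathfrak m^{k+1})^*$, so $d<0$. ∎

**Proof of Theorem C(a).** Since $X$ is affine and Cohen–Macaulay, for a closed subset $Z$ and $0<i<\operatorname{codim}Z-1$ we have
$$H^i(X\setminus Z,\mathcal O)\cong H^{i+1}_Z(X,\mathcal O)=0.$$
Taking $Z=X\setminus Y$ and using (5.1) gives the vanishing statement. Taking $Z=X\setminus U$ gives $H^{m-1}(U,\mathcal O)=H^m(U,\mathcal O)=0$. The local cohomology sequence then yields a $G\times\mathbb C^\times$-equivariant isomorphism
$$H^{m-1}(Y,\mathcal O)\cong\bigoplus_{j=1}^sH^m_{L_j}(U,\mathcal O).\tag{5.2}$$

Fix $L=L_j$, with ideal sheaf $I$. As $U$ is Gorenstein and $L$ is smooth of codimension $m$, the sheaf $\mathcal Ext^i(\mathcal O_L,\mathcal O_U)$ vanishes for $i\ne m$. For $i=m$ it is canonically the line bundle
$$D=\omega_L\otimes\omega_U^{-1}|_L,$$
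where $\omega_L$ and $\omega_U$ are the canonical sheaves. Now $\mathcal H^i_L(\mathcal O_U)=\varinjlim_k\mathcal Ext^i(\mathcal O_U/I^k,\mathcal O_U)$. This sheaf therefore vanishes for $i\neq m$, and for $i=m$ it has an exhaustive increasing equivariant filtration with successive quotients
$$(I^k/I^{k+1})^\vee\otimes D,\qquad k=0,1,2,\dots$$
The first term of the filtration is the subsheaf $D$. Moreover $H^m_L(U,\mathcal O)=\Gamma(U,\mathcal H^m_L(\mathcal O_U))$, and every section lies in some term of the filtration.

The invariant volume form on $Y$ extends to a trivialisation of $\omega_U$, because $U$ is normal and $m\ge2$. So $D$ has a nowhere vanishing $G$-invariant section of degree $\dim L-\dim Y=-m$. This section spans $\Gamma(L,D)^G$. By Lemma 5.1, invariant sections of the quotients with $k\ge1$ have only degrees less than $-m$.

Hence the largest degree in $H^m_L(U,\mathcal O)^G$ is $-m$, and it has multiplicity one. By (5.1) and (5.2), the smallest weight of $H_{m-1}(\mathfrak n)^K$ is $m$, with multiplicity $s$. ∎

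**Proof of Theorem C(b).** The weight-$2$ part of $H_1(\mathfrak n)=\mathfrak n/[\mathfrak n,\mathfrak n]$ is $\mathfrak g^e(2)/[M,M]$. By (a), the dimension of its $K$-invariants equals the number of orbits of codimension $2$; both numbers are zero if $m>2$. The group $K$ is reductive with Lie algebra $\mathfrak k$. By Theorem B(a), this dimension is therefore $\dim\mathfrak g^e(2)^K-\dim(\Lambda^2M)^K$. ∎

**Proof of Corollary D.** Take $H=(G^e)^\circ$, so that $K$ is connected. Theorem C(b) gives the second equivalence. By Theorem B(a), the equality of dimensions means that $\mathfrak g^e(2)^{\mathfrak k}\subset[M,M]$. This inclusion implies that $e$ is reachable, since $e\in\mathfrak g^e(2)^{\mathfrak k}$. Conversely, it holds for reachable $e$ by Theorem A(3). ∎

The same choice of $H$ gives a geometric meaning to some of the numbers tabulated in [dG]. The multiplicity of the weight $2$ in $\mathfrak g^e/[\mathfrak g^e,\mathfrak g^e]$ is the number of codimension-two orbits in $\operatorname{Spec}\mathbb C[G/(G^e)^\circ]$.
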